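\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}

\title{An Erd\H os--Gallai Theorem for Uniformly Dense Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how long a tight cycle is forced in a $k$-graph by uniform density
alone, with no degree condition. For every $k\ge3$, we show that uniform
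density $p$ forces an almost spanning tight cycle if and only if
$p>(1-p)^k$. More generally, we determine the forced length asymptotically
for all $p>p_\ast(k)$, where $p_\ast(3)=1/4$ and
$p_\ast(k)\le32(\ln k/k)^2$. It equals $kn/(M+k-1)$, where the integer $M$
is read off from the recursion $u\mapsto u-p/u^{k-1}$. The resulting
function of $p$ is a staircase with $\Omega(k/\log^2k)$ jumps. The proof
reduces the problem to a system of weights on multisets, shows that such a
system is organised along a tree, and finishes with a primal--dual argument.
\end{abstract}

\section{Introduction}

\subsection{Background}

The Erd\H os--Gallai theorem~\cite{EG} determines how long a cycle is forced
by the edge density of a graph. A \emph{tight cycle} in a $k$-graph is a
cyclic sequence of distinct vertices in which any $k$ consecutive vertices
form an edge. Tight paths are defined analogously, and tight walks may repeat
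vertices. Allen, B\"ottcher, Cooley and Mycroft~\cite{ABCM} proved that edge
density $p$ forces a tight cycle on $(p-o(1))n$ vertices.

We study this question under the hereditary density conditions that originate
with Erd\H os and S\'os~\cite{ES}. We use the standard notion for
$k$-graphs, called $(k-2)$-uniform density or $[k]^{(k-2)}$-density; see
\cite{RRS,APS2}. A \emph{layout} on $V$ is a set of the form
\[
 \Bigl\{x\in V^k:\ x_Q\in G_Q\text{ for all }Q\in\tbinom{[k]}{k-2}\Bigr\},
 \qquad\text{where }G_Q\subseteq V^Q .
\]

\begin{definition}[Uniform density]
A $k$-graph $H$ on $n$ vertices is \emph{uniformly $(p,\mu)$-dense} if every
layout $\Lambda$ on $V(H)$ contains at least $p|\Lambda|-\mu n^k$ tuples
whose entries form an edge.
\end{definition}

For $k=3$ the layouts are the boxes $X\times Y\times Z$, so this is the
one-sided linear quasirandomness of~\cite{LMM,Shu}. For $k\ge4$ it is a
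stronger condition.

Tight cycles in uniformly dense hypergraphs have been studied at the two
extremes of length. For bounded length, Buci\'c, Cooper, Kr\'al', Mohr and
Munh\'a Correia~\cite{BCKMM} found the uniform Tur\'an densities of
$3$-uniform tight cycles; see~\cite{UTC} for higher uniformity. At the other
extreme, Lenz, Mubayi and Mycroft~\cite{LMM} showed that any positive density
and a weak degree condition give a loose Hamilton cycle. For tight Hamilton
cycles no density below one suffices, as Ara\'ujo, Piga and
Schacht~\cite{APS1,APS2} showed, and one has to assume a stronger density
notion or a substantial minimum degree. For $3$-graphs, Shu~\cite{Shu}
determined the required codegree at every density. Chen, Han and
Liu~\cite{CHL} also obtained the value $n/3$ for small densities, and Lin,
Wang and Zhou~\cite{LWZ} found the vertex-degree threshold above density
$1/3$.

The non-Hamiltonian examples of high density rely on two exceptional
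vertices, so they do not show how long a cycle the density itself provides.
That is the question addressed here. It also bears on the closing questions
of~\cite{Shu}. The threshold found there has two jumps, one of them at the
root $0.3176\ldots$ of $p=(1-p)^3$. Shu asked which obstructions produce such
jumps, how they can multiply within one problem, and what happens in higher
uniformity.

\subsection{Our results}

Fix $k\ge3$. For $p\in(0,1)$, let $\lambda_k(p)$ be the supremum of all
$\lambda$ for which there is $\mu>0$ such that every sufficiently large
uniformly $(p,\mu)$-dense $k$-graph on $n$ vertices has a tight cycle on at
least $\lambda n$ vertices. Put
\begin{equation}\label{eq:rec}
 u_1:=1,\qquad u_{j+1}:=u_j-\frac{p}{u_j^{k-1}}\quad\text{as long as }u_j^k\ge p,
\end{equation}
and let $M=M(p)$ be the number of terms with $u_j^k\ge p$. Thus
$u_{M+1}\ge0$ and $u_{M+1}^k<p$. Each $u_j$ is continuous and non-increasing
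in $p$, and $u_{j+1}=0$ when $u_j^k=p$. Hence there are numbers
$1=p_1>p_2>\cdots$ such that $M(p)=j$ for $p_{j+1}<p\le p_j$. In particular,
$p_2$ is the root of $p=(1-p)^k$.

Put $s:=\lceil k/2\rceil$ and $h:=1-p^{1/s}$. We call $p$ \emph{admissible} if
\begin{equation}\label{eq:adm}
 h^2<p\qquad\text{and}\qquad 2h^2(1-h)^2<p .
\end{equation}
Since $p\le(1-h)^2$, the first inequality implies $h<1/2$. It follows that
the admissible densities form an interval $(p_\ast(k),1)$.

\begin{theorem}[Staircase theorem]\label{thm:main}
Let $k\ge3$, $p\in(p_\ast(k),1)$ and $\eps>0$. There are $\mu>0$ and $n_0$
such that every uniformly $(p,\mu)$-dense $k$-graph on $n\ge n_0$ vertices
contains a tight cycle of every length $\ell$ divisible by $k$ with
\[
 2k\le\ell\le\Bigl(\frac{k}{M(p)+k-1}-\eps\Bigr)n .
\]
Conversely, $\lambda_k(p)\le k/(M(p)+k-1)$ for every $p\in(0,1)$. Hence
\[
 \lambda_k(p)=\frac{k}{M(p)+k-1}\qquad\text{for all }p\in(p_\ast(k),1).
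\]
\end{theorem}

We check in Lemma~\ref{lem:range} that the admissible range always contains
the first jump, and contains many jumps when $k$ is large. This gives the
following consequences.

\begin{corollary}[Almost spanning cycles]\label{cor:span}
For every $k\ge3$, we have $\lambda_k(p)=1$ if and only if $p>(1-p)^k$. At
the root of $p=(1-p)^k$ the value is $k/(k+1)$. For $3$-graphs,
\[
 \lambda_3(p)=\begin{cases}3/4,&1/4<p\le0.3176\ldots,\\
 1,&0.3176\ldots<p<1.\end{cases}
\]
\end{corollary}

Thus the density at which Shu's codegree threshold first jumps is exactly the
density above which every uniformly dense $3$-graph becomes Hamiltonian after
$o(n)$ vertices are deleted.

\begin{corollary}[Many jumps]\label{cor:jumps}
The function $\lambda_k$ has at least $(1/32-o(1))k/\ln^2k$ discontinuities.
\end{corollary}

For $p\le p_\ast(k)$ we prove only the upper bound, and we do not determine
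$\lambda_k(p)$.

\subsection{Proof strategy}

As in~\cite{Shu}, we colour each $(k-1)$-set by its tight component. Without
a degree condition the components must first be made robust, and their number
is not bounded in terms of $p$. If a long cycle is missing, then \L uczak's
connected matching method~\cite{Lu} gives a small fractional vertex cover of
every colour.

We then pass to a limit and apply Ramsey's theorem, in the spirit of the
palette reductions for uniform Tur\'an densities~\cite{La}. The outcome is a
system in which every $(k-1)$-multiset of vertex types carries a distribution
of colours. Repeated types are what makes this useful: a multiset with a
frequently repeated type must put most of its weight on one colour.

These main colours turn out to be arranged along a rooted tree. Each new
colour on a branch takes weight from everything below it, at the rate given
by~\eqref{eq:rec}, so a branch carries few colours. On the other hand, a
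primal--dual sweep along a suitable branch shows that small covers require
many colours.

\paragraph{Paper organisation.}
Section~\ref{sec:con} gives the construction. Section~\ref{sec:red} derives
Theorem~\ref{thm:main} from a reduction and a structural theorem. The
reduction is proved in Sections~\ref{sec:conn} and~\ref{sec:reg}, and the
structural theorem in Section~\ref{sec:struct}.

\section{The construction}\label{sec:con}

The part sizes below are those of the extremal colouring for monochromatic
matchings of Alon, Frankl and Lov\'asz~\cite{AFL}. For $k=3$ and $M=2$, the
edge rule is that of the two-part barrier in~\cite{Shu}. The \emph{faces} of
a $k$-set are its $(k-1)$-subsets.

\begin{construction}[Nested barrier]\label{con}
Let $M=M(p)$. Partition an $n$-set into $V_1,\dots,V_M$, where
$|V_j|=\lfloor n/(M+k-1)\rfloor$ for $j<M$. The \emph{level} of a set is the
least $j$ such that it meets $V_j$. Colour the $(k-1)$-sets independently. A
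set of level $j$ receives colour $i<j$ with probability $p/u_i^{k-1}$, and
colour $j$ with probability $u_j$; by~\eqref{eq:rec} these numbers sum to
one. A $k$-set of level $j$ is an edge if all its faces have colour $j$.
\end{construction}

\begin{proposition}\label{prop:con}
For every $\mu>0$, Construction~\ref{con} is uniformly $(p,\mu)$-dense with
probability $1-o(1)$. Its tight cycles have length at most
$kn/(M+k-1)+O(1)$.
\end{proposition}

\begin{proof}
Consider a $k$-set of level $j$. If it has exactly one vertex in $V_j$, then
$k-1$ of its faces have level $j$ and the remaining face has higher level. It
is therefore an edge with probability $u_j^{k-1}\cdot p/u_j^{k-1}=p$.
Otherwise all its faces have level $j$, and the probability is $u_j^k\ge p$.
Changing one colour changes the number of edge tuples in a layout by $O(n)$.
By the bounded-differences inequality, a given layout violates the density
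condition with probability $\exp(-\Omega(n^{k-1}))$. There are only
$\exp(O(n^{k-2}))$ layouts.

Consecutive edges of a tight cycle share a face, so all its edges have the
same level $j$. If $j<M$, every edge meets $V_j$, and the length is at most
$k|V_j|$. If $j=M$, the cycle lies in $V_M$.
\end{proof}

\begin{lemma}\label{lem:range}
We have $p_\ast(3)=p_\ast(4)=1/4$. For all $k\ge3$ and $p\in(0,1)$,
\[
 p_\ast(k)<p_2,\qquad p_\ast(k)\le32(\ln k/k)^2,\qquad M(p)>\frac{1-p}{kp}.
\]
\end{lemma}

\begin{proof}
If $s=2$, then $h^2<p$ is equivalent to $p>1/4$, and
$2h^2(1-h)^2\le1/8$ always holds.

At $p=p_2$ we have $p<1/3$ and $h=1-(1-p)^{k/s}\le p(2-p)$. Thus
$h^2\le\frac{25}{27}p$. The second inequality in~\eqref{eq:adm} is clear if
$p>1/8$, and otherwise follows from $2h^2<8p^2\le p$.

If $p>32(\ln k/k)^2$, then $h\le\ln(1/p)/s\le4\ln k/k$, so $2h^2<p$.

Finally, $u_j^k-u_{j+1}^k\le ku_j^{k-1}(u_j-u_{j+1})=kp$. Summing over
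$j\le M$ gives $1-p<Mkp$.
\end{proof}

Corollaries~\ref{cor:span} and~\ref{cor:jumps} follow from
Theorem~\ref{thm:main} and this lemma. For $k=3$ we also use $M(1/4)=2$,
which holds because there $u_2=3/4$ and $u_3=11/36$.

\section{The lower-bound reduction}\label{sec:red}

We write multisets multiplicatively, so $a^2b$ consists of two copies of $a$
and one of $b$. A $k$-multiset $K$ has $k$ \emph{faces} $K-a$, where
$a\in K$. Faces, sums and products are always counted with multiplicity.

\begin{definition}[Weight system]
A \emph{weight system} has a set $\N$ of \emph{types} and a set $\N$ of
\emph{colours}. It consists of numbers $y_c(a)\in[0,1]$ for all colours $c$
and types $a$, and weights $w_c(F)\ge0$ with $\sum_cw_c(F)\le1$ for all
$(k-1)$-multisets $F$ of types. A colour $c$ \emph{covers} a $k$-multiset $K$
if $\sum_{a\in K}y_c(a)\ge1$. The system is \emph{$p$-dense} if
\begin{equation}\label{eq:dense}
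 \sum_{c\text{ covers }K}\ \prod_{a\in K}w_c(K-a)\ge p
 \qquad\text{for every $k$-multiset }K.
\end{equation}
The \emph{size} of a colour $c$ is
$\limsup_{t\to\infty}\frac1t\sum_{a\le t}y_c(a)$.
\end{definition}

Call an $n$-vertex $k$-graph \emph{$\beta$-deficient} if, for some multiple
$\ell$ of $k$ with $2k\le\ell\le k\beta n$, it has no tight cycle of
length~$\ell$.

\begin{proposition}[Reduction]\label{prop:red}
Suppose that for every $\mu>0$ there are arbitrarily large uniformly
$(p,\mu)$-dense $\beta$-deficient $k$-graphs. Then there is a $p$-dense
weight system in which every colour has size at most $\beta$.
\end{proposition}

\begin{theorem}[Structural theorem]\label{thm:struct}
If $p$ is admissible, then every $p$-dense weight system has a colour of size
at least $1/(M(p)+k-1)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the first assertion fails, then Proposition~\ref{prop:red} applies with
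$\beta=1/(M+k-1)-\eps/k$, contradicting Theorem~\ref{thm:struct}. The
converse is Proposition~\ref{prop:con}.
\end{proof}

\section{Connecting lemma and component colours}\label{sec:conn}

Let $H$ be a $k$-graph on an $n$-set $V$, and let $\vec E\subseteq V^k$ be
the set of all orderings of its edges. A \emph{line in direction $i$} is a
set of $n$ tuples in $V^k$ that agree outside coordinate~$i$.

\begin{lemma}[Connecting lemma]\label{lem:conn}
For every $\eps>0$ there are $L,q\in\N$ and $\gamma>0$ with the following
property. For every $H$, all but $\eps n^k$ elements of $\vec E$ can be
partitioned into at most $L$ classes such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item no line meets two classes;
\item for any $e,e'$ in one class, there are at least $\gamma n^{kq}$
sequences $Z\in V^{kq}$ for which the concatenation $eZe'$ is a tight walk.
\end{enumerate}
\end{lemma}

\begin{proof}
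Choose $\phi\ll\delta\ll\eps,1/k$. Start with the single class $\vec E$ and
apply the following operations for as long as possible, giving priority to
the first and discarding empty classes.
\begin{enumerate}[label=(\alph*)]
\item If a line meets a class in at least one but fewer than $\delta n$
tuples, delete these tuples.
\item Suppose the lines meeting a class $\cD$ can be split into two non-empty
families such that the number $b$ of tuples of $\cD$ lying on lines of both
is less than $\phi$ times the volume of each family. Here the volume is the
sum of the sizes of the intersections of its lines with $\cD$. Delete these
$b$ tuples, and split the rest of $\cD$ accordingly into $\cD_1$ and $\cD_2$.
\end{enumerate}
Property (i) is preserved. In (b) we have $b<\phi k(|\cD_i|+b)$ for $i=1,2$,
so both parts are non-empty and $b\le2k\phi\min_i|\cD_i|$. In particular, the
process ends.

If (a) does not apply, then every class has at least $(\delta n)^k$ elements,
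as one sees by changing the coordinates of a tuple one after another. So
there are at most $\delta^{-k}$ final classes. Operation (a) deletes at most
$k\delta n^k$ tuples in total. Charge the deletions in (b) to the smaller
part. A tuple is charged at most $1+k\log_2(1/\delta)$ times, so altogether at
most $\eps n^k$ tuples are deleted.

Fix a final class $\cD$. Let $P_i$ be the orthogonal projection on
$\ell^2(\cD)$ that averages along lines in direction $i$, and let
$T=P_1\cdots P_k$. Form a multigraph on the lines meeting $\cD$ by placing a
clique on the $k$ lines through each tuple of $\cD$. Since (b) does not
apply, its conductance is at least $\phi/k$. Let $f$ have mean zero and norm
one. Cheeger's inequality, applied to the line averages of $f$, gives
\[
 \sum_{i<j}\|P_if-P_jf\|^2\ge\frac{\phi^2}{2k^2}\sum_i\|P_if\|^2 .
\]
If $\|Tf\|^2\ge1-\eta^2$, then each of the $k$ successive projections moves
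the current function by at most $\eta$, so $\|f-P_if\|\le k\eta$ for all $i$.
For small $\eta$ this contradicts the displayed inequality. Hence
$\|Tf\|\le1-\kappa$ for some $\kappa=\kappa(\phi,k)>0$.

The matrix $T$ is doubly stochastic, its entries are at most
$(\delta n)^{-k}$, and $T(e,e')>0$ implies that $ee'$ is a tight walk. Its
rows and columns have norm at most $(\delta n)^{-k/2}$, so
\[
 \bigl|T^{q+1}(e,e')-|\cD|^{-1}\bigr|\le(1-\kappa)^{q-1}(\delta n)^{-k}.
\]
For a large constant $q$ we get $T^{q+1}(e,e')\ge n^{-k}/2$. Each walk
contributes at most $(\delta n)^{-k(q+1)}$ to this entry, which proves (ii).
\end{proof}

\begin{lemma}[Cycle or cover]\label{lem:cover}
Given $\eps,\gamma>0$ and $q$, there is $t_0$ such that the following holds
for large $n$. If $H$ is $\beta$-deficient and $\cD\subseteq\vec E$ satisfies
Lemma~\ref{lem:conn}\textup{(ii)}, then there is $y:V\to[0,1]$, with at most
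$t_0$ values and mean at most $\beta+\eps$, such that $\sum_iy(x_i)\ge1$ for
all but $\eps n^k$ tuples $x\in\cD$.
\end{lemma}

\begin{proof}
Let $\xi\ll\eps,1/k$. Choose a reservoir $R\subseteq V$ with $|R|\le2\xi n$
such that any $e,e'\in\cD$ have $\Omega(n^{kq})$ connecting sequences of
distinct vertices in $R$. A random set of density $\xi$ works, by the
bounded-differences inequality.

Apply the weak regularity lemma~\cite{Ch}, in its version for ordered tuples,
to $\cD$ on $V\setminus R$. Apart from $O(1)$ leftover vertices, this gives a
bounded number $t\ge1/\xi$ of clusters of equal size $m$. All but $\xi t^k$
tuples of distinct clusters are regular, meaning that the density of $\cD$
changes by at most $\xi$ on passing to subsets of size at least $\xi m$. The
reduced $k$-graph consists of the $k$-sets of clusters having a regular
ordering of density at least $2\xi$. Let $\omega$ be a maximum fractional
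matching in it, of total weight $\nu$, and let $y$ be a fractional vertex
cover of total weight $\nu$. Regard $y$ as a function on $V$, equal to one
outside the clusters. It covers all but $(k^2+3)\xi n^k$ tuples of $\cD$, and
its mean is at most $\nu m/n+3\xi$. So we are done unless
$\nu m>(\beta+2\xi)n$.

Assume this inequality. Take a reduced edge with its regular ordering, and
subsets of size $m'=\lceil\xi m\rceil$ in its clusters. They span at least
$\xi m'^k$ tuples of $\cD$. Repeatedly emptying lines with fewer than
$\xi m'/k$ of these tuples leaves a non-empty set. In it we greedily find a
tight path that is a concatenation of $\lfloor\xi m'/k\rfloor$ tuples of
$\cD$. Repeating this and truncating where necessary, we cover
$\lfloor(1-\xi)\omega(f)m\rfloor$ vertices in each cluster of each reduced
edge $f$ by disjoint paths; at least $m'$ vertices of every cluster remain
unused throughout. We obtain a bounded number $b$ of paths with more than
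$k\beta n$ vertices in total.

Each path can be shortened in steps of $k$ down to a single tuple of $\cD$,
and the paths can then be joined cyclically by disjoint connections through
$R$. This gives tight cycles of all lengths divisible by $k$ between
$bk(q+1)$ and $k\beta n$. The shorter lengths occur in a complete $k$-partite
subgraph of bounded order, which exists by a theorem of Erd\H os~\cite{Er}
because $H$ has $\Omega(n^k)$ edges. This contradicts $\beta$-deficiency.
\end{proof}

Given functions $y_c$ on $V$, we again say that $c$ \emph{covers} $x\in V^k$
if $\sum_iy_c(x_i)\ge1$.

\begin{lemma}[Component colouring]\label{lem:col}
For every $\eps>0$ there is $L$ such that the $(k-1)$-sets of every
sufficiently large $\beta$-deficient $H$ can be coloured with at most $L$
colours as follows. Each colour $c$ has a function $y_c:V\to[0,1]$ with at
most $L$ values and mean at most $\beta+\eps$. For all but $\eps n^k$ tuples
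$x\in\vec E$, the faces of $x$ have one colour, and this colour covers $x$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:conn} with error $\eps/(2k!)$, and then apply
Lemma~\ref{lem:cover} to each class with a much smaller error. Call an edge
\emph{good} if each of its orderings lies in a class and is covered by the
function of that class. At most $\eps n^k$ tuples come from other edges.

For a $(k-1)$-set $F$, there are $k!$ lines whose fixed coordinates list $F$.
Colour $F$ by the set of classes that these lines meet. If $F$ is a face of a
good edge $K$, then each of these lines contains exactly one ordering of $K$,
and every ordering occurs. By Lemma~\ref{lem:conn}(i), the colour of $F$ is
the set of classes containing an ordering of $K$. It is therefore the same
for all faces of $K$. Let $y_c$ be the function of any one class in $c$, and
let $y_\varnothing=0$.
\end{proof}

\section{Regularity and the passage to a weight system}\label{sec:reg}

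For $x\in V^k$, let $x^{(i)}$ be the tuple obtained by omitting coordinate
$i$. Expectations and norms in this section refer to uniform probability
measures.

\begin{lemma}[Face weights]\label{lem:weights}
For every $\eps>0$ there is $\mu>0$ such that the following holds. Let $H$ be
uniformly $(p,\mu)$-dense and coloured as in Lemma~\ref{lem:col}. There are
symmetric functions $w_c:V^{k-1}\to[0,1]$ with $\sum_cw_c\le1$ such that
\[
 g(x):=\sum_{c\text{ covers }x}\ \prod_{i=1}^kw_c(x^{(i)})
 \qquad\text{satisfies}\qquad \E\,(p-g)_+\le3\eps .
\]
\end{lemma}

\begin{proof}
Let $f_c$ be the indicator of colour $c$ on $V^{k-1}$, equal to zero on
tuples with repeated entries. We use partitions $\cP$ of $V^{k-2}$ that are
invariant under permuting coordinates and that determine all the values $y_c$
at all coordinates. Such a partition divides $V^{k-1}$ and $V^k$ into
\emph{atoms}, according to the parts containing the $(k-2)$-subtuples. The
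atoms of $V^k$ are layouts. Let $f_c^{\cP}$ be obtained by averaging $f_c$
over the atoms of $V^{k-1}$.

Call a function on $V^{k-1}$ a \emph{test} if it is a product of
$[0,1]$-valued functions each of which omits a coordinate. If
$f_c-f_c^{\cP}$ has inner product exceeding $\eta$ in absolute value with a
test, then it does so with a product of $k-1$ indicator functions. Refining
$\cP$ by the corresponding sets and their permutations increases the energy
$\sum_c\|f_c^{\cP}\|_2^2\le1$ by at least $\eta^2$. So after boundedly many
refinements no such test remains~\cite{FK}. We iterate this whole procedure,
as in~\cite{AFKS}, until one round increases the energy by less than
$(\eps/2kL)^2$. This gives $\cP$ of bounded size and a refinement $\cP'$ such
that $w_c:=f_c^{\cP}$ and $w'_c:=f_c^{\cP'}$ satisfy
\[
 \|w_c-w_c'\|_2\le\frac{\eps}{2kL}
 \qquad\text{and}\qquad
 |\langle f_c-w_c',\tau\rangle|\le\frac{\eps}{2kLA}\quad\text{for all tests }\tau,
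\]
where $A$ is the number of $\cP$-atoms of $V^k$.

Let $\Lambda$ be one of these atoms. In
$\E\,1_\Lambda\prod_if_c(x^{(i)})$, replace the factors $f_c$ by $w_c'$ one
at a time. When the $i$th factor is replaced and $x_i$ is fixed, the other
factors and $1_\Lambda$ form a test. Then replace $w_c'$ by $w_c$. Summing
the errors, we obtain
\[
 \sum_c\sum_\Lambda\Bigl|\E\,1_\Lambda
 \Bigl(\prod_if_c(x^{(i)})-\prod_iw_c(x^{(i)})\Bigr)\Bigr|\le\eps .
\]
Both $g$ and the set of covering colours are constant on each atom. Let $B$
be the union of the atoms on which $g<p$. Uniform density and
Lemma~\ref{lem:col} give
\[
 p\,\E1_B-A\mu\le\E1_B1_{\vec E}\le\E1_Bg+2\eps .
\]
As $A$ is bounded in terms of $\eps$ and $k$, we can choose $\mu\le\eps/A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:red}]
Apply Lemmas~\ref{lem:col} and~\ref{lem:weights} along a sequence
$\eps\to0$. In each instance, number the colours so that $\E w_c$ is
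non-increasing, and pad with zero functions. Then $\E w_c\le1/c$, so the
Loomis--Whitney inequality gives
\begin{equation}\label{eq:tail}
 \E\prod_iw_c(x^{(i)})\le\bigl(\E w_c^{k-1}\bigr)^{k/(k-1)}\le c^{-k/(k-1)} .
\end{equation}

\emph{Step 1: a limit array.}
In each instance, sample an infinite sequence of independent uniform
vertices. Record all values $y_c$ on its terms and all values $w_c$ on its
$(k-1)$-element subsequences. This is a random point of a compact metrisable
product of intervals. Pass to a subsequence converging in distribution, and
write $(Y_c(i),W_c(I))$ for the limit, where $i\in\N$ and
$I\in\binom{\N}{k-1}$. The vectors $Y(i)=(Y_c(i))_c$ are independent and
identically distributed, $\E Y_c(i)\le\beta$, and $\sum_cW_c(I)\le1$.

Fix $K\in\binom\N k$, and let $g_C$ be the sum defining $g$ on $K$,
restricted to colours $c\le C$. Covering is a closed condition, so
$(p-g_C)_+$ is a bounded lower semicontinuous function of the array. By
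Lemma~\ref{lem:weights} and~\eqref{eq:tail}, its expectation in the limit is
at most $\sum_{c>C}c^{-k/(k-1)}$. Letting $C\to\infty$, we find that almost
surely
\begin{equation}\label{eq:array}
 \sum_{c\text{ covers }K}\ \prod_{i\in K}W_c(K-i)\ge p
 \qquad\text{for all }K\in\tbinom\N k .
\end{equation}
Almost surely, also $\lim_t\frac1t\sum_{a\le t}Y_c(a)\le\beta$ for every $c$,
and every neighbourhood of every $Y(a)$ contains $Y(i)$ for infinitely many
$i$. Fix such an outcome and put $y_c(a):=Y_c(a)$.

\emph{Step 2: repeated types.}
Choose distinct integers $v(a,i)$, for $a,i\in\N$, such that
$Y(v(a,i))\to Y(a)$ as $i\to\infty$. For a multiset
$A=\{a_1\le\dots\le a_r\}$ and a set $I=\{i_1<\dots<i_r\}$, put
$v(A,I):=\{v(a_j,i_j):j\le r\}$. For a $k$-multiset $K$ and $m\in\N$, let
$c_{K,m}(I)$ be the largest colour having weight at least $1/m$ on every face
of $v(K,I)$, or $0$ if there is none.

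Every infinite set has an infinite subset on whose $k$-subsets $c_{K,m}$ is
constant. Indeed, by the canonical Ramsey theorem~\cite{ER}, there are an
infinite subset and a set of positions such that two $k$-subsets have equal
values exactly when they agree in these positions. If there were such a
position $j$, then varying $i_j$ alone would give arbitrarily many colours of
weight at least $1/m$ on one fixed face, which is impossible.

By this fact, Ramsey's theorem and diagonalisation, there is an infinite
$N\subseteq\N$ with the following properties as $\min I\to\infty$ with
$I\subseteq N$. Each $c_{K,m}(I)$ is eventually constant, and each
$W_c(v(F,I))$ tends to a limit $w_c(F)$. Clearly $\sum_cw_c(F)\le1$.

Apply~\eqref{eq:array} to $v(K,I)$. A colour larger than $c_{K,m}(I)$ has
weight less than $1/m$ on some face, so all such colours together contribute
at most $k/m$. Passing to the limit in the finitely many other terms shows
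that the left side of~\eqref{eq:dense} is at least $p-k/m$. As $m$ is
arbitrary, the system is $p$-dense.
\end{proof}

\section{Proof of the structural theorem}\label{sec:struct}

Fix an admissible $p$ and a $p$-dense weight system. Recall that
$s=\lceil k/2\rceil$, $p=(1-h)^s$ and $h<1/2$.

\subsection{Main colours}

Call a $(k-1)$-multiset $F$ \emph{regular} if some colour has weight at least
$1-h$ on it. This colour is unique; we call it the \emph{main colour}
$\varphi(F)$.

\begin{lemma}\label{lem:regular}
If some type occurs at least $s-1$ times in $F$, then $F$ is regular.
\end{lemma}

\begin{proof}
Add another copy of this type. The resulting multiset has $s$ faces equal to
$F$ and at least one further face $F'$. Hence
$p\le\sum_cw_c(F)^sw_c(F')\le\max_cw_c(F)^s$.
\end{proof}

\begin{lemma}[All but one]\label{lem:abo}
If all faces of $K$ are regular, then at least $k-1$ of them have the same
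main colour $c$. This colour covers $K$, and
$\prod_{a\in K}w_c(K-a)\ge p-h^{k-1}$.
\end{lemma}

\begin{proof}
Suppose that every colour fails to be main on at least two faces. The weight
vector of a face $F$ is bounded above by a mass $1-h$ on $\varphi(F)$ plus
$h$ times a probability vector. To bound $\sum_c\prod_aw_c(K-a)$ from above,
we may by multilinearity take these probability vectors to be point masses.
Then at most two colours have a non-zero product. If there is only one, its
product is at most $h^2$. If there are two, then every face gives them
weights $1-h$ and $h$ in some order, and each order occurs at least twice.
The sum is then at most $2h^2(1-h)^2$. Both cases
contradict~\eqref{eq:adm} and~\eqref{eq:dense}.

The colours other than $c$ have total weight at most $h$ on each of $k-1$
faces. They contribute at most $h^{k-1}\le h^2<p$ to~\eqref{eq:dense}, which
gives the remaining assertions.
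\end{proof}

The next lemma removes the error term $h^{k-1}$. This is what allows the
jumps to be located exactly.

\begin{lemma}[The exceptional face]\label{lem:step}
Suppose that all faces of $K$ are regular, that $k-1$ of them have main
colour $c$, and that the remaining face $F$ does not. Suppose also that, on
each of these $k-1$ faces, the colours covering $K$ have total weight at most
$u\le1$. Then $w_c(F)\ge p/u^{k-1}$.
\end{lemma}

\begin{proof}
Put $w=w_c(F)<1$, and let $z$ be the average weight of $c$ on the other
faces. Since $c$ covers $K$, we have $1-h\le z\le u$. By~\eqref{eq:dense} and
the AM--GM inequality,
\[
 p\le wz^{k-1}+(1-w)(u-z)^{k-1}.
\]
The right side is convex in $z\in[1-h,u]$. At $z=1-h$ it is less than $p$,
because $(1-h)^{k-1}\le p$ and $h^{k-1}<p$. Hence it is at least $p$ at
$z=u$.
\end{proof}

\subsection{The tree structure}

Let $a\ne b$ be types. All multisets $a^tb^{k-1-t}$ are regular by
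Lemma~\ref{lem:regular}. Applying Lemma~\ref{lem:abo} to $a^tb^{k-t}$ for
$2\le t\le k-2$ shows that those containing both $a$ and $b$ have the same
main colour. Denote it by $\varphi(a,b)$, and put
$\varphi(a,a):=\varphi(a^{k-1})$. By Lemma~\ref{lem:abo}, the colour
$c=\varphi(a,b)$ covers $ab^{k-1}$, also when $a=b$. That is,
\begin{equation}\label{eq:paircover}
 y_c(a)+(k-1)y_c(b)\ge1\qquad\text{for }c=\varphi(a,b).
\end{equation}

\begin{lemma}[Three types]\label{lem:three}
For distinct types $a,b,d$, at least two of $\varphi(a,b)$, $\varphi(a,d)$
and $\varphi(b,d)$ are equal. If $k\ge4$, this repeated colour is the main
colour of $ba^td^{k-2-t}$ for $1\le t\le k-3$.
\end{lemma}

\begin{proof}
For $k=3$ this is Lemma~\ref{lem:abo}. Let $k\ge4$. The multisets
$ba^td^{k-2-t}$ are regular by Lemma~\ref{lem:regular}. Lemma~\ref{lem:abo},
applied to $ba^td^{k-1-t}$ for $2\le t\le k-3$, shows that they have the same
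main colour for $1\le t\le k-3$. By symmetry, $a^{k-3}bd$, $ab^{k-3}d$ and
$abd^{k-3}$ all have one main colour $c$. Now $abd^{k-2}$ has $k-2\ge2$ faces
equal to $abd^{k-3}$, so $\varphi(a,d)=c$ or $\varphi(b,d)=c$. The same holds
for any two of the three pairs.
\end{proof}

\begin{lemma}[Four types]\label{lem:four}
There are no distinct types $a,b,d,e$ such that $\varphi$ gives one colour to
the pairs $ab,bd,de$ and a different colour to all of $ad,ae,be$.
\end{lemma}

\begin{proof}
Suppose otherwise, and call the two colours red and blue, respectively.

First let $k\ge4$, and put $G_i=de\,a^ib^{k-3-i}$ for $0\le i\le k-3$. By
Lemma~\ref{lem:three}, $G_0$ has main colour red and $G_{k-3}$ has main
colour blue. For $1\le i\le k-3$, the multiset $K_i=de\,a^ib^{k-2-i}$ has a
red face $K_i-e$, a blue face $K_i-d$, $i$ faces $G_{i-1}$ and $k-2-i$ faces
$G_i$. Red has weight above $1/2$ on the first face and below $1/2$ on the
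second, so
\[
 \sum_cw_c(K_i-e)w_c(K_i-d)\le\tfrac12<1-h .
\]
For $1\le i\le k-4$, the face $G_i$ occurs at least $s-1$ times in $K_i$ or
in $K_{i+1}$. Hence $p\le(1-h)\max_cw_c(G_i)^{s-1}$, and $G_i$ is regular.
So Lemma~\ref{lem:abo} applies to every $K_i$. Its exceptional face must be
$K_i-e$ or $K_i-d$, which gives $\varphi(G_{i-1})=\varphi(G_i)$. Thus
$\varphi(G_0)=\varphi(G_{k-3})$, a contradiction.

Now let $k=3$, so that $p>1/4$. Write $1-\alpha_{xy}$ for the weight of the
main colour of $xy$. Suppose $xy$ and $xz$ have main colour $c$ and $yz$ does
not, and put $w=w_c(yz)\le\alpha_{yz}<1/2$. Then
\[
 p\le w(1-\alpha_{xy})(1-\alpha_{xz})+(1-w)\alpha_{xy}\alpha_{xz}.
\]
The right side is affine in $\alpha_{xz}\in[0,1/2]$, and is at most $1/4$ at
$1/2$. Therefore $w(1-\alpha_{xy})>1/4\ge\alpha_{xy}(1-\alpha_{xy})$, so
$\alpha_{yz}>\alpha_{xy}$. The four triples now give
$\alpha_{ad}>\alpha_{ab}>\alpha_{be}>\alpha_{de}>\alpha_{ad}$, a
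contradiction.
\end{proof}

Colourings of pairs with these two properties are known to be represented by
rooted trees~\cite{BD}. We include a proof of the part that we need.

\begin{lemma}[Splitting]\label{lem:split}
Every finite set $S$ of at least two types has a partition into non-empty
sets $A,B$ such that $\varphi$ is constant on $A\times B$.
\end{lemma}

\begin{proof}
We use induction, the case $|S|=2$ being trivial. Fix $x\in S$, and let $c$
be the colour of such a partition of $S\setminus\{x\}$. The graph of pairs in
$S\setminus\{x\}$ not coloured $c$ has at least two components. If one of
them is joined to $x$ only in colour $c$, take it as $A$. Otherwise every
component sends another colour to $x$. Comparing different components and
using Lemma~\ref{lem:three}, we see that this is always the same colour $c'$.
If all pairs at $x$ have colour $c'$, take $A=\{x\}$. If not, some component
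contains adjacent $a,a'$ with $\varphi(x,a)=c'$ and $\varphi(x,a')=c$. Then
$\varphi(a,a')=c'$ by Lemma~\ref{lem:three}. Choose $b$ in another component
with $\varphi(x,b)=c'$. The types $b,x,a,a'$ contradict Lemma~\ref{lem:four}.
\end{proof}

\subsection{Chains}

A \emph{chain of length $r$} is a sequence of distinct types
$x_1,\dots,x_r,X$ together with distinct colours $c_1,\dots,c_r$, none equal
to $\varphi(X,X)$, such that $\varphi(x_i,X)=c_i$ for all $i$ and
$\varphi(x_i,x_j)=c_i$ for all $i<j$. It is \emph{separated} if
\[
 ky_{c_i}(X)+\sum_{j>i}y_{c_i}(x_j)<1\qquad\text{for all }i\le r .
\]

\begin{lemma}[Chain lemma]\label{lem:chain}
Every chain has length at most $M$, and every separated chain has length at
most $M-1$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:step}, applied to $x_iX^{k-1}$ with $u=1$, gives
$w_{c_i}(X^{k-1})\ge p$. Hence $r\le h/p$. If $p>1/4$, then $r\le1$; in
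particular, this holds for $k\le4$. If $p\le1/4$, then $h\ge1/s$ because
$(1-1/s)^s\ge1/4$, and so $r<1/h\le s$. In all cases $r\le k-s$.

For $J\subseteq[r]$, put
\[
 F_J:=X^{k-1-|J|}\prod_{j\in J}x_j,\qquad K_J:=X^{k-|J|}\prod_{j\in J}x_j .
\]
Every $F_J$ is regular by Lemma~\ref{lem:regular}. The faces of $K_J$ are
$F_J$, which occurs $k-|J|\ge2$ times, and $F_{J\setminus\{j\}}$ for
$j\in J$. We claim that $\varphi(F_J)=c_{\min J}$ for $J\ne\varnothing$. For
$|J|\le2$ this follows from the definition and Lemma~\ref{lem:three}. For
$|J|\ge3$, at least two faces $F_{J\setminus\{j\}}$ have this main colour by
induction, and Lemma~\ref{lem:abo} proves the claim.

Write $i<J$ if $i$ is smaller than all elements of $J$; this includes
$J=\varnothing$. In that case $F_J$ is the exceptional face of
$K_{J\cup\{i\}}$, and the other $k-1$ faces have the form $F_{J'}$ with
$\min J'=i$.

Suppose there is a separated chain of length at least $M$. By truncating it,
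we may assume that its length is $M$. We show by induction on $i$ that
\[
 w_{c_i}(F_J)\ge p/u_i^{k-1}\qquad\text{whenever }i<J .
\]
By separation, none of $c_1,\dots,c_{i-1}$ covers $K_{J\cup\{i\}}$. By
induction and~\eqref{eq:rec}, these colours have total weight at least
$1-u_i$ on every $F_{J'}$ with $\min J'=i$. Lemma~\ref{lem:step} with $u=u_i$
completes the induction. Finally, none of $c_1,\dots,c_M$ covers $X^k$, and
they have total weight at least $1-u_{M+1}$ on $X^{k-1}$. So~\eqref{eq:dense}
gives $p\le u_{M+1}^k$, a contradiction.

Now suppose there is any chain of length $M+1$, and index it by $0,\dots,M$.
Then $k\ge5$, so $h^{k-1}\le p^2$. Put $\rho=1-p$; the product in
Lemma~\ref{lem:abo} is then at least $p\rho$. By Lemma~\ref{lem:step} with
$u=1$, the colour $c_0$ has weight at least $p$ on every $F_J$ with $0<J$. We
show by induction on $i\ge1$ that
\[
 w_{c_i}(F_J)\ge p\rho/u_i^{k-1}\qquad\text{whenever }i<J .
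\]
Indeed, if $\min J'=i$, then
$w_{c_i}(F_{J'})\le1-p-\rho(1-u_i)=\rho u_i$. Lemma~\ref{lem:abo} therefore
gives $w_{c_i}(F_J)(\rho u_i)^{k-1}\ge p\rho$, which is more than required.
In the same way, the main colour of $X^{k-1}$ has weight at most
$\rho u_{M+1}$. Hence $(\rho u_{M+1})^k\ge p\rho$, and again
$u_{M+1}^k\ge p$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:few}
For every type $X$, the set $\Phi(X):=\{\varphi(a,X):a\in\N\}$ has at most
$M+1$ elements.
\end{corollary}

\begin{proof}
Take finitely many types $x$ whose colours $\varphi(x,X)$ are distinct and
differ from $\varphi(X,X)$. For any two of them, Lemma~\ref{lem:three} shows
that $\varphi(x,x')$ equals $\varphi(x,X)$ or $\varphi(x',X)$. Direct the
pair from $x$ to $x'$ in the first case. A directed triangle would have three
different colours, so the resulting tournament is transitive. Its order gives
a chain, and Lemma~\ref{lem:chain} applies.
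\end{proof}

\subsection{The primal--dual sweep}

\begin{lemma}[Choosing a branch]\label{lem:order}
Every finite non-empty set $S$ of types has a linear order $\prec$, with last
element $Z$, such that the labels $\psi(a):=\varphi(a,Z)$ satisfy
\begin{enumerate}[label=\textup{(O\arabic*)}]
\item $y_{\psi(a)}(a)+(k-1)y_{\psi(a)}(b)\ge1$ whenever $a\preceq b$;
\item $\varphi(a,b)=\psi(a)$ whenever $a\prec b$ and $\psi(a)\ne\psi(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|S|=1$, use~\eqref{eq:paircover}. Otherwise take $A,B$ from
Lemma~\ref{lem:split}, joined in colour $c$. Name them so that $B$ contains a
type $b^\ast$ minimising $y_c$ on $S$. Put $A$ first, in any order, and order
$B$ by induction. Every $a\in A$ has label $c$, so (O2) holds. For (O1), apply
\eqref{eq:paircover} to $a,b^\ast$ and use the minimality of $y_c(b^\ast)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:struct}]
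Suppose that every colour has size less than $1/(M+k-1)$.

We first pass to a finite set of types. Let $\psi_t$ be the labelling of
$[t]$ given by Lemma~\ref{lem:order}. By Corollary~\ref{cor:few}, it takes at
most $M+1$ values, and $\psi_t(a)$ lies in the finite set $\Phi(a)$. So a
subsequence converges pointwise to a labelling $\psi$ of $\N$ with at most
$M+1$ values. Choose $t$ such that $y_c$ has mean less than $1/(M+k-1)$ on
$[t]$ for each of these values $c$. Then choose $t'\ge t$ such that
$\psi_{t'}$ agrees with $\psi$ on $[t]$, and restrict the order of $[t']$ to
$[t]$. Properties (O1) and (O2) persist.

Start with numbers $\theta_c=0$, and go through $[t]$ in order. At a type
$a$, if $\sum_c\theta_cy_c(a)<1$, increase $\theta_{\psi(a)}$ until this sum
equals one. This is possible because $y_{\psi(a)}(a)\ge1/k$ by (O1). At the
end the sum is at least one for every $a\in[t]$, so averaging gives
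\begin{equation}\label{eq:big}
 \Theta:=\sum_c\theta_c>M+k-1 .
\end{equation}

Let $c_1,\dots,c_m$ be the colours with $\theta_c>0$, so $m\le M+1$. Let
$x_j$ be the type at which $\theta_{c_j}$ was last increased, and number the
colours so that $x_1\prec\dots\prec x_m=:X$. Abbreviate
$\theta_j=\theta_{c_j}$ and $y_j=y_{c_j}$. Once $x_j$ has been processed,
$\theta_1,\dots,\theta_j$ have their final values, so
$\sum_{i\le j}\theta_iy_i(x_j)\le1$. By (O1), we have $y_m(X)\ge1/k$ and
$y_j(x_j)\ge1-(k-1)y_j(X)$. Consequently,
\begin{align}
 \theta_m&\le k-k\sum_{j<m}\theta_jy_j(X),\label{eq:last}\\
 \theta_j&\le1+(k-1)\theta_jy_j(X)-\sum_{i<j}\theta_iy_i(x_j)
 \qquad\text{for }j<m.\label{eq:each}
\end{align}
Adding all these inequalities gives $\Theta\le m+k-1$. By~\eqref{eq:big},
this forces $m=M+1$.

Now fix $i\le M$, and add~\eqref{eq:last} to the inequalities~\eqref{eq:each}
with $j\ne i$. After dropping non-positive terms, we obtain
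\[
 \Theta\le M+k-1+\theta_i\Bigl(1-ky_i(X)-\sum_{i<j\le M}y_i(x_j)\Bigr).
\]
By~\eqref{eq:big}, the bracket is positive. In particular, $c_i$ does not
cover $X^k$, so $c_i\ne\varphi(X,X)$. Together with (O2), this shows that
$x_1,\dots,x_M,X$ is a separated chain of length $M$, contradicting
Lemma~\ref{lem:chain}.
\end{proof}

\section{Concluding remarks}

In the range of Theorem~\ref{thm:main}, all the jumps have the same cause.
Each further layer of Construction~\ref{con} needs a definite share of the
colour weight on the later layers, and a jump occurs when one more layer can
be paid for.

The construction and the reduction hold at every density. The admissibility
assumption is needed only for the structural theorem, where it forces all but
one face of a multiset to agree. For smaller $p$ this can fail, and the main
colours need not form a tree. The result of~\cite{ABCM},
Proposition~\ref{prop:con} and Lemma~\ref{lem:range} still give
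$p\le\lambda_k(p)\le k^2p$ for all $p$.

\begin{problem}
Is $\lambda_k(p)=k/(M(p)+k-1)$ also for $p\le p_\ast(k)$?
\end{problem}

It would also be interesting to find the density that forces an almost
spanning tight cycle for $k\ge4$ when edges are tested only against vertex
sets, as in~\cite{LMM,Shu}.

\end{document}
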